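\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The logarithmic correction via averages of level sets]{The logarithmic correction in the Fisher-KPP porous medium equation via averages of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $u_t=\Delta u^m+u-u^2$ in $\mathbb R^N\times\mathbb R_+$, $m>1$, with a nontrivial, nonnegative, bounded, radial and compactly supported initial function. Du, Quir\'os and Zhou proved that its free boundary is located at
\[
|x|=c_*t-(N-1)c^*\log t+r_0+o(1),
\]
and that $u$ converges uniformly to the wavefront of minimal speed $c_*$ placed at this position. We give a short proof of this theorem. We measure the position of the solution by two exponential averages of the radii of its level sets. A single identity shows that, in the logarithmically corrected frame and up to integrable errors, the smaller average increases and the larger one decreases. The logarithmic term, the constant $r_0$ and the convergence of the profile all follow from this. The proof needs no perturbed wavefronts, no gradient estimate near the free boundary and no classification of eternal solutions.
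\end{abstract}

\subjclass[2020]{35K55, 35B40, 35K65, 35C07}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Du, Quir\'os and Zhou \cite{DQZ} on the behaviour as $t\to\infty$ of the solution of
\begin{equation}\label{eq:main}
u_t=\Delta u^m+u-u^2\quad\text{in }Q:=\mathbb R^N\times\mathbb R_+,\qquad u(\cdot,0)=u_0.
\end{equation}
Here $m>1$, $N\ge1$, and $u_0\in L^\infty(\mathbb R^N)\setminus\{0\}$ is nonnegative and has compact support. The equation models a population with logistic growth whose dispersal is driven by crowding \cite{GM}.

Besides interior regularity for uniformly parabolic equations, we use the following three standard facts, all of which are also used in \cite{DQZ}.

\begin{itemize}
\item[(A)] \emph{Weak solutions} \cite{ACP,dPV,DiB,Sacks,Vazquez}. Problem \eqref{eq:main} has a unique bounded nonnegative weak solution. It is continuous in $Q$ and smooth where it is positive, $\nabla u^m\in L^2_{\rm loc}(Q)$, and its support stays bounded on bounded time intervals. The comparison principle holds for bounded weak sub- and supersolutions, both in the whole space and in cylinders with ordered lateral data.

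\item[(B)] \emph{The wavefront of minimal speed} \cite{Aronson,ARR,dPV}. There are $c_*=c_*(m)>0$ and $\Phi\in C(\mathbb R)$ such that $\Phi(x_1-c_*t)$ is a weak solution of the equation, $\Phi(-\infty)=1$, and $\Phi=0$ on $[0,\infty)$. On $(-\infty,0)$ the profile is smooth, $\Phi'<0$, and
\begin{equation}\label{eq:wave}
(\Phi^m)''+c_*\Phi'+\Phi(1-\Phi)=0,\qquad \tfrac m{m-1}(\Phi^{m-1})'(0^-)=-c_*.
\end{equation}

\item[(C)] \emph{The hair-trigger effect} (\cite{AV}; see also \cite[Theorem 1.2]{Garriz}). As $t\to\infty$, $u(\cdot,t)\to1$ uniformly on compact sets.
\end{itemize}

When $m=1$, the level sets lag behind the minimal wave by a multiple of $\log t$ in every dimension \cite{Bramson,Gartner}. When $m>1$, the spreading speed is $c_*$ \cite{AV}, and there is no such lag in dimension one \cite{Biro,DQZ,Garriz}. The result of \cite{DQZ} is that curvature produces one when $N\ge2$.

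Our approach can be outlined as follows. Let $u_0$ be radial, so that $u=u(r,t)$ with $r=|x|$, and let $Z(s,t)$ be the translation that makes $\Phi$ meet $u(\cdot,t)$ at height $s$. For an explicit probability density $g$ on $(0,1)$ we consider
\[
L_\lambda(t)=\frac1\lambda\log\int_0^1e^{\lambda Z(s,t)}g(s)\,ds,\qquad\lambda>0.
\]
In the absence of curvature, $L_\lambda'-c_*$ is the integral of $q-\lambda$ against a square, where $q$ is a fixed function lying between two positive constants. So $L_\lambda$ moves at speed at least $c_*$ if $\lambda$ is small, and at most $c_*$ if $\lambda$ is large. By H\"older's inequality the first average cannot overtake the second. Both must therefore settle down, and the square must be integrable in time, which identifies the limiting profile. Curvature adds to $L_\lambda'$ the mean value of $-(N-1)mu^{m-1}/r$, and this is the source of the logarithm. In this way we obtain Theorem 1.1 of \cite{DQZ}.

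\begin{Theorem}\label{thm:main}
There is a constant $c^*>0$, depending only on $m$, with the following property. Let $u_0$ be as above and radially symmetric, let $u$ solve \eqref{eq:main}, and set
\[
h(t):=\inf\{r>0:u(x,t)=0\text{ if }|x|>r\},\qquad k(t):=c_*t-(N-1)c^*\log t.
\]
Then there is $r_0\in\mathbb R$ such that
\begin{gather}
\lim_{t\to\infty}\,[h(t)-k(t)]=r_0,\label{eq:front}\\
\lim_{t\to\infty}\,\sup_{r\ge0}\big|u(r,t)-\Phi(r-k(t)-r_0)\big|=0.\label{eq:profile}
\end{gather}
\end{Theorem}

The value of $c^*$ is \eqref{eq:cstar} below, and it agrees with the one in \cite{DQZ}; see Remark~\ref{rem:constant}.

The proof in \cite{DQZ} follows a strategy devised for the Stefan problem in \cite{DMZ}. It studies the dependence of a family of wavefronts on a convection parameter, builds barriers from this family, bounds the flux up to the free boundary, classifies the eternal solutions trapped between two waves, and finally passes from convergence along a sequence to full convergence. The later extension to doubly nonlinear equations \cite{DGQ} also rests on the family of wavefronts with convection and on a flux bound. We know of no other proof for $N\ge2$. Here these steps are replaced by two integrations by parts (Lemmas~\ref{lem:speed} and~\ref{lem:poincare}) and Gronwall's inequality.

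Several of our ingredients have precedents. The density $g$ is the optimal trial function in the variational principle of Benguria and Depassier for $c_*$ \cite{BD}. The quantity that appears squared is a porous medium version of the shape defect function of An, Henderson and Ryzhik \cite{AHR2}, who also used exponential moments to locate fronts \cite{AHR1}. Lyapunov functionals with exponential weights go back to Fife and McLeod \cite{FM}; see also \cite{GR}. The change of amplitude and time in Lemma~\ref{lem:w} is in the spirit of Bir\'o's barriers \cite{Biro}, and the barrier in Section~\ref{sect:fb} is a one-step version of the blocking argument of \cite{DQZ}. What we have not found elsewhere is the pair of averages with opposite monotonicity.

If $u_0$ is not radial, then by (A) and (C) some $u(\cdot,t_0)$ lies between two radial functions to which Theorem~\ref{thm:main} applies. As observed in \cite{DQZ}, comparison then gives the following.

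\begin{Corollary}
Without the symmetry assumption, there is $C>0$ such that the boundary of the support of $u(\cdot,t)$ lies in $\{k(t)-C\le|x|\le k(t)+C\}$ for large $t$. Moreover, $u\to1$ uniformly in $\{|x|\le k(t)-\sigma(t)\}$ whenever $\sigma(t)\to\infty$.
\end{Corollary}

\noindent\textsc{Organization of the paper.} Section~\ref{sect:prelim} introduces the weights and normalizes the solution. In Section~\ref{sect:shift} we show that both averages converge in the frame $r=k(t)$. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:convergence}.

\section{Weights and normalization}\label{sect:prelim}

From now on $u_0$ is radial, and we write
\[
c:=c_*,\qquad f(s):=s(1-s),\qquad D(s):=ms^{m-1}.
\]
The letter $C$ stands for positive constants depending only on $m$, $N$ and $u_0$.

\subsection{Weights associated with the wavefront}
Let $\xi:(0,1)\to(-\infty,0)$ be the inverse of $\Phi$, and define
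\[
P(s):=-(\Phi^m)'(\xi(s))>0,\qquad q(s):=\frac{f(s)}{P(s)}.
\]
By \eqref{eq:wave},
\begin{equation}\label{eq:P}
\xi'=-D/P,\qquad P'=c-qD,
\end{equation}
and $P(s)/s\to c$ as $s\to0$. The state $\Phi=1$ is a hyperbolic saddle of the profile equation, so $P(s)/(1-s)\to m\gamma$ as $s\to1$, where $\gamma$ is the positive root of $m\gamma^2+c\gamma=1$. Hence $q$ lies between two positive constants. We fix
\[
\lambda_-:=\tfrac12\inf q,\qquad\lambda_+:=2\sup q,
\]
so that
\begin{equation}\label{eq:gap}
q-\lambda_-\ge\lambda_-,\qquad\lambda_+-q\ge\lambda_-,\qquad2\lambda_-\le\lambda_+.
\end{equation}

Since $D/P=O(s^{m-2})$ is integrable at $0$, we may set
\[
g(s):=g(0)\exp\Big(-\int_0^s\frac{qD}{P}\Big),
\]
with $g(0)>0$ chosen so that $\int_0^1g=1$. This function is positive and decreasing on $[0,1)$. The constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:cstar}
c^*:=\frac1c\int_0^1D(s)g(s)\,ds.
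\end{equation}

For $\lambda=\lambda_\pm$ let $g_\lambda:=ge^{-\lambda\xi}$ and $G_\lambda(s):=\int_0^sg_\lambda$. Then $g_\lambda$ is continuous on $[0,1)$, smooth on $(0,1)$, and
\begin{equation}\label{eq:glambda}
g_\lambda'=(\lambda-q)\frac DP\,g_\lambda.
\end{equation}
Thus $g_{\lambda_-}$ is decreasing and $g_{\lambda_+}$ is increasing. Since $D/P\le C/(1-s)$ on $[\frac12,1)$, we have $g_\lambda(s)\le C(1-s)^{-C}$. Hence there is $M>0$ such that
\begin{equation}\label{eq:Gamma}
\Gamma_\lambda(t):=\max_{[0,\,1-t^{-3}]}g_\lambda\le t^M\quad\text{for }t\ge2.
\end{equation}
Finally, $(g_\lambda P)'=\big(c+(\lambda-2q)D\big)g_\lambda\le Cg_\lambda$ and $P(0^+)=0$, so
\begin{equation}\label{eq:gP}
g_\lambda P\le CG_\lambda.
\end{equation}

\subsection{Normalization of the solution}
The weights are defined only below the level $1$, so we replace $u$ by
\[
w(r,t):=a(t)\,u\big(r,t+t^{-1}\big),\qquad a(t):=(1-t^{-2})^{\frac1{m-1}},\qquad t>1.
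\]
Fix $R\ge1$ such that $u_0$ is supported in $\{|x|<R\}$.

\begin{Lemma}\label{lem:w}
There is $T_0\ge2$ such that the following hold for $t\ge T_0$.
\begin{itemize}
\item[(i)] $w_t=\Delta w^m+f(w)-\theta w$ weakly, where $0\le\theta(r,t)\le Ct^{-2}$.
\item[(ii)] $w\le1-t^{-3}$, and $w=0$ for $r\ge ct+C$.
\item[(iii)] $w$ is nonincreasing in $r$ on $[R,\infty)$.
\item[(iv)] $w\ge\frac12$ for $r\le R+1$, and $|w_r(R,t)|+|w_t(R,t)|\le C$.
\end{itemize}
\end{Lemma}

\begin{proof}
By comparison, $u\le1+\|u_0\|_\infty e^{-t}$. This gives $w\le1-t^{-3}$ for large $t$. Since $(t+t^{-1})'=a^{m-1}$, the equation in (i) holds with
\[
\theta=(1-a^{m-1})(1-u)+(1-a)u-\frac{a'}a=\frac1{t^2}\Big(1-u+\frac u{m-1}\Big)+O(t^{-3}),
\]
where $u$ is evaluated at $(r,t+t^{-1})$. The last bracket is bounded, and it is at least $\min\{1,\frac1{m-1}\}-Ce^{-t}$. This proves (i).

In particular $w$ is a subsolution for $t\ge T_0$. At time $T_0$ it has compact support and its maximum is less than $1$, so it lies below $\Phi(x_1-cT_0-C)$ for some $C$. Therefore $w\le\Phi(x_1-ct-C)$ for $t\ge T_0$, which completes (ii).

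Part (iii) is Aleksandrov's reflection argument. Given $R\le r<r'$, let $d=(r+r')/2$. The solution $u(2d-x_1,x_2,\dots,x_N,t)$ equals $u$ on $\{x_1=d\}$, and $u_0$ vanishes in $\{x_1>d\}$. Comparison in this half-space gives $u(r',t)\le u(r,t)$.

Part (iv) follows from (C) and interior parabolic estimates.
\end{proof}

\section{Logarithmic shift of the averages}\label{sect:shift}

For $t\ge T_0$ and $s\in(0,1)$ define
\[
X(s,t):=\sup\{r\ge R:w(r,t)>s\},\qquad Z(s,t):=X(s,t)-\xi(s).
\]
If $s\ge w(R,t)$, then $X=Z=-\infty$ and $e^{\lambda Z}=0$. For the other levels, $R\le X\le ct+C$. For $\lambda>0$ let
\[
E_\lambda(t):=\int_0^1e^{\lambda Z}g\,ds\in(0,\infty),\qquad L_\lambda(t):=\frac1\lambda\log E_\lambda(t).
\]
Since $g\,ds$ is a probability measure, H\"older's inequality shows that
\begin{equation}\label{eq:order}
L_\lambda(t)\text{ is nondecreasing in }\lambda.
\end{equation}

In the rest of this section $\lambda$ is one of $\lambda_\pm$, and we drop it from $E$, $L$, $G$ and $\Gamma$. A subscript $\pm$ indicates the choice $\lambda=\lambda_\pm$. Integrals in $r$ are taken over the bounded interval $\{r>R:w(r,t)>0\}$, where $w$ is smooth, and in them $P$, $q$ and $f$ are evaluated at $w$. Set
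\[
J:=(w^m)_r,\qquad\omega:=J+P(w),\qquad\rho:=e^{\lambda r}g_\lambda(w),\qquad I(t):=\frac1E\int\frac{\rho\,\omega^2}P\,dr.
\]
Note that $\omega$ would vanish if $w(\cdot,t)$ were a translate of $\Phi$. The goal of this section is the following result.

\begin{Proposition}\label{prop:shift}
The functions $z_\pm:=L_\pm-k$ have finite limits as $t\to\infty$, and $I_\pm$ are integrable at infinity.
\end{Proposition}

We need two lemmas. By Lemma~\ref{lem:w}(iii) we may substitute $s=w(r,t)$, so for bounded $F=F(s,X)$,
\begin{equation}\label{eq:mean}
\langle F\rangle:=\frac1E\int_0^{w(R,t)}F(s,X)\,e^{\lambda X}g_\lambda(s)\,ds=-\frac1E\int F(w,r)\,\rho\,w_r\,dr.
\end{equation}
In particular $\langle1\rangle=1$. Taking $F=1$ and integrating by parts,
\begin{equation}\label{eq:E}
E=-\int\rho\,w_r\,dr=e^{\lambda R}G(w(R,t))+\lambda\int e^{\lambda r}G(w)\,dr.
\end{equation}

\begin{Lemma}\label{lem:speed}
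For $t>T_0$, $L$ is locally absolutely continuous, $I$ is locally integrable, and almost everywhere
\begin{equation}\label{eq:speed}
\pm\Big(L'-c+(N-1)\Big\langle\frac DX\Big\rangle\Big)+\lambda_-I\le C\Big(\frac1{t^2}+\frac\Gamma E\Big)\qquad\text{if }\lambda=\lambda_\pm.
\end{equation}
\end{Lemma}

\begin{proof}
\textsc{Step 1.} \emph{The chain rule.} In $\{r>0,\ t>T_0\}$ we have $w_t=J_r+S$ in the sense of distributions, with $J\in L^2_{\rm loc}$ and $S:=\frac{N-1}rJ+f(w)-\theta w$. We claim that, in the same sense,
\begin{equation}\label{eq:chain}
\Big(\int_0^w\beta\Big)_t=\big(\beta(w)J\big)_r-\beta'(w)\,w_rJ\,\mathbf 1_{\{w>0\}}+\beta(w)S
\end{equation}
for $\beta=g_\lambda$, and that the term containing $\beta'$ is locally integrable.

If $\beta$ is constant, \eqref{eq:chain} is the equation itself. If $\beta$ is smooth and vanishes near $0$, it is the classical chain rule, because $w$ is continuous, and smooth where positive. So \eqref{eq:chain} holds for
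\[
\beta_n(s):=g_\lambda(0)+\int_0^s\chi(n\sigma)g_\lambda'(\sigma)\,d\sigma,
\]
where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since $g_\lambda$ is monotone and continuous at $0$, $\beta_n\to g_\lambda$ uniformly. Hence the three terms without $\beta_n'$ converge as distributions. The remaining term has a fixed sign and is monotone in $n$, because $w_rJ\ge0$. The claim follows by monotone convergence.

\smallskip
\textsc{Step 2.} \emph{The identity.} We multiply \eqref{eq:chain} by $e^{\lambda r}$ and integrate over $r>R$. This is allowed because $w$ is smooth near $r=R$ and vanishes for large $r$. The terms at $r=R$ are $O(\Gamma)$ by Lemma~\ref{lem:w}(ii) and (iv). In view of \eqref{eq:E}, $E$ is locally absolutely continuous and
\begin{equation}\label{eq:Eprime}
\frac{E'}\lambda=\int\Big(\rho f-\rho_rJ+\frac{N-1}r\rho J-\theta\rho w\Big)dr+O(\Gamma).
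\end{equation}
From \eqref{eq:glambda} and \eqref{eq:P},
\[
\rho_r=q\rho+(\lambda-q)\frac{\rho\,\omega}P,\qquad(\rho P)_r=\rho_rP+c\rho w_r-q\rho J.
\]
Using $f=qP$ and $\omega=J+P$, we obtain
\[
\rho f-\rho_rJ-(\rho P)_r+c\rho w_r=(q\rho-\rho_r)\,\omega=(q-\lambda)\frac{\rho\,\omega^2}P.
\]
By \eqref{eq:glambda} and \eqref{eq:gap}, $g_\lambda(w)J^2/P\le C|g_\lambda'(w)|\,w_rJ$, so Step 1 shows that $I$ is locally integrable. Also $\int(\rho P)_r\,dr=O(\Gamma)$, because $P(0^+)=0$. We substitute in \eqref{eq:Eprime}, divide by $E$ and use \eqref{eq:mean}:
\begin{equation}\label{eq:identity}
L'=c+\frac1E\int(q-\lambda)\frac{\rho\,\omega^2}P\,dr-(N-1)\Big\langle\frac DX\Big\rangle-\frac1E\int\theta\rho w\,dr+O\Big(\frac\Gamma E\Big).
\end{equation}
If $\lambda=\lambda_+$, we discard the term with $\theta$, which is nonpositive. If $\lambda=\lambda_-$, then $sg_\lambda(s)\le G(s)$ because $g_\lambda$ decreases, so this term is $O(t^{-2})$ by \eqref{eq:E}. Now \eqref{eq:speed} follows from \eqref{eq:gap}.
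\end{proof}

The second lemma is an inequality of Poincar\'e type. It says that $Z$ is nearly constant when $I$ is small.

\begin{Lemma}\label{lem:poincare}
For $t\ge T_0$,
\[
\int_0^1\big|e^{\lambda(Z-L)}-1\big|\,g\,ds\le C\Big(\sqrt I+\frac\Gamma E\Big).
\]
\end{Lemma}

\begin{proof}
Both $g$ and $e^{\lambda(Z-L)}g$ are probability densities. By duality, it is enough to bound $|\langle\psi\rangle|$ for $\psi\in C([0,1])$ with $|\psi|\le1$ and $\int_0^1\psi g=0$. Let
\[
b(s):=\frac1{g(s)}\int_0^s\psi g=-\frac1{g(s)}\int_s^1\psi g.
\]
Since $g$ decreases, $|b(s)|\le Cs$ for $s\le\frac12$, and $|b(s)|\le1-s$ for all $s$. Hence $|b|\le Cf\le CP$. Moreover,
\[
\rho\,b(w)=e^{\lambda(r-\xi(w))}\int_0^w\psi g\qquad\text{and}\qquad\big(r-\xi(w)\big)_r=\frac\omega P,
\]
so that
\[
\big(\rho\,b(w)\big)_r=\psi(w)\rho\,w_r+\lambda\frac{b(w)}P\rho\,\omega.
\]
We integrate in $r$, using \eqref{eq:mean} and $b(0)=0$:
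\[
E\,|\langle\psi\rangle|\le C\int\rho|\omega|\,dr+C\Gamma\le C\sqrt{EI}\,\Big(\int\rho P\,dr\Big)^{1/2}+C\Gamma.
\]
Finally, $\int\rho P\,dr\le CE$ by \eqref{eq:gP} and \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Directly from \eqref{eq:mean}, for every $\bar r$,
\begin{equation}\label{eq:tail}
\langle\mathbf 1_{\{X\le\bar r\}}\rangle\le\Gamma e^{\lambda(\bar r-L)}.
\end{equation}

\textsc{Step 1.} \emph{A rough lower bound.} Take $\lambda=\lambda_-$, so that $\Gamma=g(0)$. By (C), $X(s,t)\to\infty$ for each $s$, and hence $L\to\infty$ by Fatou's lemma. Since $X\ge1$ in \eqref{eq:mean}, estimate \eqref{eq:tail} gives $\limsup_{t\to\infty}\langle D/X\rangle\le m/\bar r$ for every $\bar r>0$. Thus $\langle D/X\rangle\to0$, and \eqref{eq:speed} yields $L_-'\ge c-o(1)$. By \eqref{eq:order} and \eqref{eq:Gamma}, for large $t$,
\begin{equation}\label{eq:rough}
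L_+\ge L_-\ge\frac{ct}2,\qquad\frac{\Gamma_\pm}{E_\pm}\le\frac1{t^2}.
\end{equation}

\textsc{Step 2.} \emph{The curvature term.} Let $\lambda$ be either of $\lambda_\pm$, let $z=L-k$, and let $t$ be large. Choose
\[
\bar r:=L-\frac{M+2}\lambda\log t\ge\frac{ct}3.
\]
Then $\langle\mathbf 1_{\{X\le\bar r\}}\rangle\le t^{-2}$ by \eqref{eq:tail} and \eqref{eq:Gamma}. On the remaining levels $\bar r<X\le ct+C$, so $X\ge ct/3$ and $|X-ct|\le|z|+C\log t$. Therefore
\[
\Big\langle\Big|\frac1X-\frac1{ct}\Big|\Big\rangle\le C\,\frac{|z|+\log t}{t^2}.
\]
Lemma~\ref{lem:poincare}, \eqref{eq:cstar} and \eqref{eq:rough} give $|\langle D\rangle-cc^*|\le C(\sqrt I+t^{-2})$. Together these show that
\[
\Big|\Big\langle\frac DX\Big\rangle-\frac{c^*}t\Big|\le C\,\frac{\sqrt I}t+C\,\frac{|z|+\log t}{t^2}.
\]
We insert this in \eqref{eq:speed}. Since $k'=c-(N-1)c^*/t$, and the term $C\sqrt I/t$ can be absorbed by Young's inequality, we arrive at
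\begin{equation}\label{eq:ode}
\pm z_\pm'+\frac{\lambda_-}2I_\pm\le C\,\frac{|z_\pm|+\log t}{t^2}.
\end{equation}

\textsc{Step 3.} \emph{Conclusion.} Let $A:=\max\{z_+,-z_-\}$. By \eqref{eq:order} we have $z_-\le z_+$, and so $|z_\pm|\le A$. Then \eqref{eq:ode} gives $A'\le Ct^{-2}(A+\log t)$ almost everywhere, and $A$ is bounded by Gronwall's inequality. The right-hand side of \eqref{eq:ode} is therefore integrable at infinity. A bounded function whose derivative has an integrable upper bound converges, so $z_+$ and $z_-$ have finite limits. Integrating \eqref{eq:ode} now shows that $I_\pm$ are integrable.
\end{proof}

\section{Convergence of the profile and of the free boundary}\label{sect:convergence}

We now prove Theorem~\ref{thm:main}.

\subsection{Proof of \eqref{eq:profile}}
By Proposition~\ref{prop:shift} there are times $t_n\to\infty$ with $I_+(t_n)+I_-(t_n)\to0$. By Lemma~\ref{lem:poincare} and \eqref{eq:rough}, both $Z(\cdot,t_n)-L_+(t_n)$ and $Z(\cdot,t_n)-L_-(t_n)$ tend to $0$ in measure with respect to $g\,ds$. Hence $L_+(t_n)-L_-(t_n)\to0$, and $z_+$ and $z_-$ have the same limit. Call it $r_0$.

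By \eqref{eq:order}, $L_\lambda(t)-k(t)\to r_0$ as $t\to\infty$ for every $\lambda\in[\lambda_-,\lambda_+]$, in particular for $\lambda_-$ and $2\lambda_-$. In terms of $Y:=e^{\lambda_-(Z-k-r_0)}$ this says that $\int_0^1Yg\,ds\to1$ and $\int_0^1Y^2g\,ds\to1$. Thus
\begin{equation}\label{eq:variance}
\int_0^1(Y-1)^2g\,ds\to0\quad\text{as }t\to\infty.
\end{equation}

Fix $\delta\in(0,1)$. Each subinterval of $(0,1)$ of length $\delta$ has $g\,ds$-measure at least $\int_{1-\delta}^1g>0$. So \eqref{eq:variance} implies that, for all large $t$, each such interval contains a level $s$ with
\begin{equation}\label{eq:good}
|X(s,t)-\xi(s)-k(t)-r_0|<\delta.
\end{equation}
We claim that for these $t$, all $r\ge R$, and $y:=r-k(t)-r_0$,
\begin{equation}\label{eq:sandwich}
\Phi(y+\delta)-\delta\le w(r,t)\le\Phi(y-\delta)+\delta.
\end{equation}
For the first inequality we may assume $\Phi(y+\delta)>\delta$. Choose $s$ satisfying \eqref{eq:good} with $\Phi(y+\delta)-\delta<s<\Phi(y+\delta)$. Then $\xi(s)>y+\delta$, so $X(s,t)>r$, and $w(r,t)>s$ by monotonicity. For the second we may assume $\Phi(y-\delta)<1-\delta$. Choose $s$ satisfying \eqref{eq:good} with $\Phi(y-\delta)<s<\Phi(y-\delta)+\delta$. Then $\xi(s)<y-\delta$, so $X(s,t)<r$ and $w(r,t)\le s$.

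Since $\Phi$ is uniformly continuous, \eqref{eq:sandwich} shows that $w(r,t)-\Phi(r-k(t)-r_0)\to0$ uniformly in $r\ge R$. On $[0,R]$ both terms tend uniformly to $1$, by (C) and (B). As $a(t)\to1$ and $k(t+t^{-1})-k(t)\to0$, this proves \eqref{eq:profile}.\qed

\subsection{Proof of \eqref{eq:front}}\label{sect:fb}
Since $\Phi>0$ on $(-\infty,0)$, \eqref{eq:profile} gives
\[
\liminf_{t\to\infty}\,[h(t)-k(t)]\ge r_0.
\]
It remains to exclude a thin tail ahead of the wave. We show that such a tail could advance only at speed $c/2$.

Fix $0<\delta\le\frac c{4(m-1)}$ and let $\varepsilon:=\big(\frac{(m-1)c\delta}{4m}\big)^{1/(m-1)}$. By \eqref{eq:profile} there is $T$ such that
\begin{equation}\label{eq:small}
k'(t)\ge\frac c2\quad\text{and}\quad u(r,t)<\varepsilon\qquad\text{for }t\ge T,\ r\ge k(t)+r_0.
\end{equation}
Define
\[
\ell(t):=\max\Big\{k(t)+r_0,\ h(T)+\frac c2(t-T)\Big\},
\]
\[
V:=\frac c4\big(\ell(t)+\delta-r\big)_+,\qquad U:=\Big(\frac{m-1}mV\Big)^{\frac1{m-1}}.
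\]
The function $\ell$ is Lipschitz on $[T,\infty)$, with $\ell'\ge c/2$. In the strip $\ell(t)<r<\ell(t)+\delta$ we have $\Delta V\le0$ and $(m-1)V\le c^2/16$. Hence, in this strip,
\begin{align*}
mU^{m-2}\,(U_t-\Delta U^m-U)&=V_t-(m-1)V\Delta V-V_r^2-(m-1)V\\
&\ge\frac{c^2}8-\frac{c^2}{16}-\frac{c^2}{16}=0.
\end{align*}
Both $U$ and $(U^m)_r=UV_r$ vanish continuously at $r=\ell(t)+\delta$, and $f(U)\le U$. So $U$ is a weak supersolution of the equation in \eqref{eq:main} in $\{r>\ell(t),\ t>T\}$.

At $t=T$ we have $u=0$ for $r\ge\ell(T)$. On $r=\ell(t)$ we have $u<\varepsilon=U$, by \eqref{eq:small}. Comparison gives $u\le U$ in the whole region. (The strict inequality persists near the lateral boundary, so it is enough to compare on successive short cylinders.) Thus $h(t)\le\ell(t)+\delta$ for $t\ge T$. For large $t$ we have $\ell(t)=k(t)+r_0$, and therefore
\[
\limsup_{t\to\infty}\,[h(t)-k(t)]\le r_0+\delta.
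\]
Letting $\delta\to0$ proves \eqref{eq:front} and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{Remark}\label{rem:constant}
By the definition of $g$, for $y<0$,
\[
\frac d{dy}\log g(\Phi(y))=q(\Phi(y))=-\frac{m-1}m\,\frac{1-\Phi(y)}{(\Phi^{m-1})'(y)}.
\]
The substitution $s=\Phi(y)$ therefore turns \eqref{eq:cstar} into
\[
c^*=\frac1{c_*}\,\frac{\int_{-\infty}^0(\Phi^m)'\,W\,dy}{\int_{-\infty}^0\Phi'\,W\,dy},\qquad W(y):=\exp\Big(\frac{m-1}m\int_y^{y_*}\frac{1-\Phi}{(\Phi^{m-1})'}\Big),
\]
for any $y_*<0$. This is the formula in \cite[Section 2]{DQZ}. For example, if $m=2$ then $c_*=1$, $\Phi(y)=(1-e^{y/2})_+$, $q\equiv1$ and $g(s)=3(1-s)^2$, so $c^*=\frac12$.
\end{Remark}

\end{document}
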